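# Scalar Cross-section for Neutralino Dark Matter in Anomaly Mediated Supersymmetry Breaking Beyond Next-to-Leading Order in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the spin-independent nucleon cross-section of the wino-like neutralino of the minimal Anomaly Mediated Supersymmetry Breaking (mAMSB) model. For a heavy wino we reduce the leading electroweak amplitude, to all orders in QCD, to one integral over a static susceptibility of the nucleon. From it we obtain the two-$W$ exchange with the light quark doublets at next-to-next-to-leading order (NNLO), one order beyond existing calculations. The small top–bottom term is kept at leading order. We find $\sigma_{\rm scalar}=1.8\times10^{-47}\ {\rm cm}^2$, with an estimated perturbative QCD error of 5%, two to three times smaller than before. The integral also shows that hadronic power corrections begin at order $\Lambda_{\rm QCD}/m_W$. The cross-section lies more than five orders of magnitude below the DAMA-NaI region.

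---

Most of the matter in the universe is dark, and a weakly interacting massive particle (WIMP) remains a well motivated candidate for it. Direct searches look for nuclei recoiling from collisions with halo WIMPs. The DAMA-NaI experiment reported an annual modulation of its rate, with a best-fit WIMP–nucleon cross-section of about $7\times10^{-42}\ {\rm cm}^2$ [1]. Later experiments with the same target have not confirmed it [2]. To test a model against any of these searches one needs its scalar cross-section with a known error.

In the mAMSB model [3] the gaugino masses are proportional to the gauge beta functions, so the wino mass $M_2$ is about a third of the bino mass. Unless the Higgsino mass $|\mu|$ is small, the lightest neutralino $\chi$ is an almost pure wino. Its thermal abundance matches observation for $m_\chi\simeq2.9$ TeV [4].

Majumdar [5] computed tree-level Higgs exchange in this model for $5\le\tan\beta\le15$, $405\le m_0/{\rm GeV}\le905$ and $\mu<0$. He found cross-sections about an order of magnitude too small for DAMA-NaI. The tree amplitude, however, vanishes for heavy Higgsinos, and the scattering is then governed by $W$ loops [6]. These loops cancel strongly among themselves, which magnifies the QCD corrections [7]. Hisano, Ishiwata and Nagata [8] computed them at next-to-leading order (NLO), apart from the third generation. For a heavy wino they found

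$$
\sigma_{\rm scalar}=2.3^{+0.2}_{-0.3}\times10^{-47}\ {\rm cm}^2, \tag{1}
$$

where only the perturbative error is shown. Corrections of order $m_W/m_\chi$ are given in Ref. [9], and the interference with the tree amplitude is studied in Ref. [10]. To our knowledge the two-$W$ amplitude has not been calculated beyond NLO.

In this letter we take it to NNLO. Done directly, this would require diagrams with up to four loops. We avoid them by integrating over the $W$ momentum in a form valid to all orders in $\alpha_s$. The remaining ingredients are then known from deep inelastic scattering and QCD sum rules. Inserting a current correlator into the $W$ loop is the method of Refs. [6–8], and our integral is a static analogue of the Cottingham formula [11].

We begin with a pure wino of mass $m_\chi\gg m_W$ and work at order $\alpha_2^2$, where $\alpha_2=g_2^2/4\pi$. In a dilute gas of unpolarised nucleons at rest, with number density $\rho$, the wino energy shifts by $\delta E=-\rho\,\mathcal M$. Here $\mathcal M$ is the forward amplitude, and we write

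$$
\sigma_{\rm scalar}=\frac{m_N^2}{\pi}\mathcal M^2,\qquad
\mathcal M=\frac{\pi\alpha_2^2m_N}{m_W^3}\,\mathcal A . \tag{2}
$$

The heavy wino is a static source with interaction $g_2W_0^aT^a$. In its neutral state $T^3=0$, and $\langle T^aT^b\rangle=\delta^{ab}$ for $a,b=1,2$. Its self-energy is therefore

$$
E=\frac{g_2^2}{2}\sum_{a=1,2}\int\frac{d^3q}{(2\pi)^3}\,
\frac{1}{Q^2+m_W^2+\Pi^{aa}(Q)},\qquad Q=|\mathbf q|, \tag{3}
$$

where $\Pi^{aa}$ is the static self-energy of $W_0^a$ due to the gas. Since $q^0=0$, the gauge-dependent part of the propagator drops out. A single photon or $Z$ exchanged with the nucleon gives no spin-independent term, because a Majorana particle has no vector charge form factor.

At first order in $\rho$ there are two contributions to $\Pi^{aa}$. The first is the screening of the weak charge by the nucleons. With $J^a_\mu=\sum\bar q_L\gamma_\mu\frac{\tau^a}{2}q_L$ and nucleon states normalised to unit density, define

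$$
\Phi(Q)=\frac{Q^2}{m_N}\sum_{a=1,2}i\int d^4x\;e^{-i\mathbf q\cdot\mathbf x}\,
\langle N|T\,J_0^a(x)J_0^a(0)|N\rangle_{\rm conn}. \tag{4}
$$

Screening then contributes $\rho g_2^2m_N\Phi/Q^2$ to $\Pi^{11}+\Pi^{22}$.

The second contribution is the shift of the Higgs field [12]. Let $f_q=\langle N|m_q\bar qq|N\rangle/m_N$, and let $f_N$ be its sum over all six flavours. The gas displaces the vacuum value by $\delta v=-\rho f_Nm_N/(vm_h^2)$. This contributes $2\,\delta m_W^2=-\rho g_2^2f_Nm_N/m_h^2$.

Expanding Eq. (3) to first order in $\rho$ gives

$$
\mathcal M=4\alpha_2^2m_N\int_0^\infty dQ\,\frac{\Phi(Q)-f_NQ^2/m_h^2}{(Q^2+m_W^2)^2}. \tag{5}
$$

We introduce the weight $w(Q)=4m_W^3/[\pi(Q^2+m_W^2)^2]$. Its moments are Euler beta integrals:

$$
\int_0^\infty dQ\;w(Q)\left(\frac{Q^2}{m_W^2}\right)^{s}
=\frac2\pi\,\Gamma(\tfrac12+s)\,\Gamma(\tfrac32-s)=\frac{1-2s}{\cos\pi s},
\qquad -\tfrac12<s<\tfrac32 . \tag{6}
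$$

The right side equals 1 at $s=0$ and at $s=1$. Hence

$$
\boxed{\;\mathcal A=\int_0^\infty dQ\;w(Q)\,\Phi(Q)\;-\;f_N\frac{m_W^2}{m_h^2}\;} \tag{7}
$$

No expansion in $\alpha_s$ has been made so far.

The logarithm of Eq. (6) is $-2s+\frac12(\pi^2-4)s^2+O(s^3)$. Under the weight $w$, the variable $\ln(Q^2/m_W^2)$ therefore has mean $-2$ and variance $\pi^2-4$. In the sense of Ref. [13], the natural QCD scale is

$$
\mu_0=m_W/e=29.6\ {\rm GeV}.
$$

For massless quarks and at leading power, $\Phi$ depends on $Q$ only through logarithms, and each derivative with respect to $\ln Q^2$ costs at least one power of $a=\alpha_s/\pi$. The linear term of the Taylor expansion about $\mu_0$ averages to zero, so that

$$
\int_0^\infty dQ\;w\,\Phi=\Phi(\mu_0)+\frac{\pi^2-4}{2}\,
\frac{d^2\Phi}{d(\ln Q^2)^2}\bigg|_{\mu_0}+O(a^3). \tag{8}
$$

We now apply Eq. (8) to the $(u,d)$ and $(c,s)$ doublets. We use five-flavour $\overline{\rm MS}$ QCD and neglect mixing with the third generation. The operators of dimension three drop out of the spin-averaged, isospin-symmetrised product (4). The leading operators have dimension four and spin 2 or 0, and we write $\Phi=\Phi_2+\Phi_0$ accordingly.

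Each spin-2 operator $O_{\mu\nu}$ enters the current correlator as [8]

$$
-\frac{c_2}{q^4}\left[q^2O_{\mu\nu}-q_\mu q^\alpha O_{\alpha\nu}-q_\nu q^\alpha O_{\alpha\mu}+g_{\mu\nu}\,qOq\right]
+\frac{c_L}{q^4}\left(g_{\mu\nu}-\frac{q_\mu q_\nu}{q^2}\right)qOq . \tag{9}
$$

Here $qOq=q^\alpha q^\beta O_{\alpha\beta}$, and $c_2$, $c_L$ are the coefficient functions for the second moments of $F_2$ and $F_L$. For a parton with momentum fraction $\langle x\rangle$ in a nucleon at rest,

$$
\langle O_{00}\rangle=\tfrac34m_N\langle x\rangle,\qquad
\langle qOq\rangle=\tfrac14Q^2m_N\langle x\rangle\quad\text{at }q^0=0 .
$$

The $00$ component of Eq. (9) thus contributes $\frac12(c_2+\frac12c_L)\langle x\rangle$ to $\Phi$.

The coefficient functions are given in Ref. [14]. For each quark flavour coupled to the current, at renormalisation scale $Q$, with $n$ active flavours and $\hat a=a/4$, they are:

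| | $c_2$ | $c_L$ |
|---|---|---|
| non-singlet | $1+\frac49\hat a+(17.6938-5.3333n)\hat a^2$ | $\frac{16}9\hat a+(56.7553-4.5432n)\hat a^2$ |
| pure singlet | $-2.1893\,\hat a^2$ | $-3.9506\,\hat a^2$ |
| gluon | $-\frac12\hat a-8.9183\,\hat a^2$ | $\frac23\hat a+12.9478\,\hat a^2$ |

Let $X_n$ be the momentum fraction of the $n$ lightest flavours, antiquarks included. Put $x_b=X_5-X_4$, and let $x_g$ be the gluon fraction. Summing over the four coupled flavours with $n=5$ gives

$$
2\Phi_2=X_4+a\left(\frac{X_4}3-\frac{x_g}6\right)
+a^2\left(0.5029X_4-1.0412X_5-0.6111x_g\right). \tag{10}
$$

The second derivative in Eq. (8) needs only the one-loop evolution equations. With a dot for $d/d\ln Q^2$, these are

$$
\dot X_4=a\left(\tfrac23x_g-\tfrac89X_4\right),\qquad
\dot x_g=a\left(\tfrac89X_5-\tfrac56x_g\right),\qquad
\dot a=-\tfrac{23}{12}a^2 .
$$

They give $\ddot X_4=a^2\left(\frac{202}{81}X_4+\frac{16}{27}X_5-\frac{131}{54}x_g\right)$. The spin-2 amplitude at NNLO is therefore

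$$
\boxed{\;\mathcal A_2=\frac{X_4}2+a\left(\frac{X_4}6-\frac{x_g}{12}\right)
+a^2\left(3.911X_4+0.349X_5-3.865x_g\right)\;} \tag{11}
$$

with all quantities evaluated at $\mu_0$.

As a check, we re-express Eq. (11) at a general scale $\mu_R$. The coefficient of $x_g$ at order $a$ becomes $-a[\frac34+\frac23\ln(\mu_R/m_W)]$. This agrees exactly with the light-doublet part of the two-loop diagrammatic result of Refs. [7, 9].

For the spin-0 part, let $\Pi_V$ and $\Pi_A$ be the coefficients of $q_\mu q_\nu-q^2g_{\mu\nu}$ in the correlators of $\bar q_i\gamma_\mu q_j$ and $\bar q_i\gamma_\mu\gamma_5q_j$, with $i\ne j$. The longitudinal parts do not contribute at $q^0=0$. Each doublet therefore adds $Q^4\langle\Pi_V+\Pi_A\rangle/4m_N$ to $\Phi_0$. The operator expansion, which requires three loops for the gluon term, is [15]

$$
\begin{aligned}
\frac{Q^4}2(\Pi_V+\Pi_A)={}&\frac1{12}\left(1+\frac76a+ka^2\right)aG^a_{\mu\nu}G^{a\mu\nu}
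+\left(\frac43\zeta_3-1\right)a^2\sum_qm_q\bar qq\\
&-\left(a+\frac{29-n}6a^2\right)\left(m_i\bar q_iq_i+m_j\bar q_jq_j\right).
\end{aligned} \tag{12}
$$

The operators are renormalised at $Q$, and

$$
k=\frac{15}2\zeta_3-\frac{1847}{288}+n\left(\frac76\zeta_3-\frac{59}{108}\right),
$$

which is $6.883$ for $n=5$.

The trace anomaly fixes the gluon matrix element. With $S_n$ the sum of $f_q$ over the $n$ lightest flavours,

$$
\mathcal G_n\equiv-\frac{\langle aG^2\rangle}{m_N}
=\frac{2\left[1-(1+2a+2\gamma_1a^2)S_n\right]}{\beta_0+\beta_1a+\beta_2a^2}, \tag{13}
$$

where

$$
\gamma_1=\frac{303-10n}{72},\quad
\beta_0=\frac{33-2n}{12},\quad
\beta_1=\frac{153-19n}{24},\quad
\beta_2=\frac{2857}{128}-\frac{5033n}{1152}+\frac{325n^2}{3456}.
$$

The two light doublets together give

$$
\Phi_0=-\tfrac1{12}\left(1+\tfrac76a+ka^2\right)\mathcal G_5-\tfrac12(a+4a^2)S_4+\left(\tfrac43\zeta_3-1\right)a^2S_5 .
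$$

The $S_n$ are scale independent, so $\Phi_0$ depends on $Q$ only through $a(Q)$. Its second derivative is thus of order $a^3$ and drops out of Eq. (8). Inserting Eq. (13) and expanding in $a=a(\mu_0)$, we obtain the spin-0 amplitude at NNLO:

$$
\boxed{\;\begin{aligned}
\mathcal A_0={}&-\frac2{23}(1-S_5)+a\left[\frac{13}{1587}(1-S_5)+\frac4{23}S_5-\frac12S_4\right]\\
&+a^2\left[-0.4806(1-S_5)+1.1975S_5-2S_4\right]
\end{aligned}\;} \tag{14}
$$

The $(t,b)$ doublet is suppressed by the top mass. We take its leading-order contribution from Refs. [7, 9], with $r=m_t/m_W$ and matrix elements at the scale $m_t$:

$$
\mathcal A_{tb}=\frac{(3r+2)x_b-rf_b}{4(1+r)^3}-\frac{\mathcal G_5}{24(1+r)^2}. \tag{15}
$$

We omit its QCD corrections. We also omit top loops in the light-doublet correlators, which are of order $a^2$ and mass suppressed. The full amplitude is

$$
\mathcal A=\mathcal A_2+\mathcal A_0+\mathcal A_{tb}-f_N\,m_W^2/m_h^2 . \tag{16}
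$$

Only two hadronic numbers are needed to evaluate it. The first is $S_3=(\sigma_{\pi N}+\sigma_s)/m_N$, for which we adopt $0.110\pm0.015$ as representative of lattice results [16]. The second is the gluon momentum fraction, for which we adopt $x_g(2\ {\rm GeV})=0.41\pm0.01$ from NNLO fits [17].

We use $m_W=80.37$ GeV, $m_h=125.2$ GeV and $\alpha_2=\sqrt2G_Fm_W^2/\pi=0.03391$. Equation (2) then reads $\sigma_{\rm scalar}=4.65\times10^{-45}\mathcal A^2\ {\rm cm}^2$. The $\overline{\rm MS}$ quark masses are $m_{c,b,t}=1.27,\ 4.18,\ 163$ GeV. Three-loop running from $\alpha_s(m_Z)=0.118$ gives

$$
a=0.1223,\ 0.0955,\ 0.0714,\ 0.0453,\ 0.0345
\quad\text{at}\quad m_c,\ 2\ {\rm GeV},\ m_b,\ \mu_0,\ m_t .
$$

The scalar matrix elements of the heavy quarks follow from the decoupling relation [18], which was already used beyond NLO in Ref. [7]:

$$
S_{n+1}-S_n=\frac{\mathcal G_n}{12}\left[1+\frac{11}4a+\left(\frac{2777}{288}-\frac{67n}{96}\right)a^2\right]+\frac5{18}a^2S_n . \tag{17}
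$$

Here $a$ and $\mathcal G_n$ are taken at the heavy quark mass. We find $S_4=0.1816$, $S_5=0.2506$ and $f_N=S_6=0.3176$. Truncating the series in Eqs. (13) and (17) at order $a^0$ or $a^1$ gives $f_N=0.3078$ or $0.3156$ instead.

The momentum fractions obey $\dot X_n=-\gamma_qX_n+\gamma_g(1-X_n)$ in the $n$-flavour theory. For five flavours, the combination $Y=X_5-5x_b$ obeys $\dot Y=-\gamma_{ns}Y$. The anomalous dimensions are [14]

$$
\begin{aligned}
\gamma_q&=\tfrac89a+(3.0206-0.3210n)a^2+(13.429-2.7445n-0.0730n^2)a^3,\\
\gamma_g&=n\left[\tfrac16a+0.47145a^2+(0.5879-0.1893n)a^3\right],\\
\gamma_{ns}&=\tfrac89a+2.0329a^2+2.524a^3 .
\end{aligned} \tag{18}
$$

At the bottom threshold $X_4$ is multiplied by $1-\frac{16}{81}a^2$, and $x_b$ starts from $a^2(0.178x_g-X_4/6)$ [19].

These equations are linear. In the variable $\ln a$ their coefficients vary slowly and may be frozen at the midpoint of each interval. Starting from $X_4=0.590$ at 2 GeV, we find $X_4=0.5597$ just below $m_b$. At $\mu_0$ we find

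$$
X_4=0.5203,\qquad X_5=0.5385,\qquad x_g=0.4615 .
$$

At $m_t$ we have $x_b=0.027$ and $\mathcal G_5=0.729$.

The contributions to Eq. (16) are listed below. The matrix elements in the first three rows are held at their NNLO values.

| | LO | NLO term | NNLO term |
|---|---|---|---|
| $\mathcal A_2$ | $+0.2602$ | $+0.0022$ | $+0.0009$ |
| $\mathcal A_0$ | $-0.0652$ | $-0.0019$ | $-0.0009$ |
| $\mathcal A_{tb}$ | $-0.0026$ | omitted | omitted |
| Higgs exchange | $-0.1268$ | $-0.0032$ | $-0.0008$ |
| Sum | $+0.0656$ | $-0.0029$ | $-0.0008$ |

Adding the columns and linearising in the two inputs gives

$$
\mathcal A=0.0619-0.24\,(S_3-0.110)-0.29\,\left[x_g(2\ {\rm GeV})-0.41\right]. \tag{19}
$$

To estimate the truncation error we add in quadrature the last term of each series and 20% of $\mathcal A_{tb}$. This takes no credit for cancellations between rows, and gives $\pm0.0016$. The same rule at NLO gives $\pm0.0044$, comparable to the error in Eq. (1). The hadronic inputs give $\pm0.0048$, including an allowance of $\pm0.005$ in $f_c$ for $1/m_c^2$ corrections.

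As a second check we use the inputs of Ref. [8], namely $S_3=0.055$ and $(X_4,x_b,x_g)=(0.503,\,0.023,\,0.464)$ at $m_Z$. Our formulae at NLO then give $\mathcal A\simeq0.072$, or $2.4\times10^{-47}\ {\rm cm}^2$, consistent with Eq. (1). Our lower central value is thus due mainly to the larger present value of $S_3$. The NNLO terms themselves lower the cross-section by about 3%.

Equation (7) also shows where perturbation theory stops being useful. Operators of dimension six would suggest corrections of relative order $\Lambda_{\rm QCD}^2/m_W^2$. But $w(Q)$ tends to the constant $4/\pi m_W$ at small $Q$, where the operator expansion $\Phi_{\rm OPE}$ used above fails. A fixed-order calculation therefore misses

$$
\delta\mathcal A=\frac4{\pi m_W}\int_0^{Q_c}dQ\,\left[\Phi(Q)-\Phi_{\rm OPE}(Q)\right],
\qquad \Lambda_{\rm QCD}\ll Q_c\ll m_W . \tag{20}
$$

This term is **linear** in $1/m_W$. We have not found it in earlier error estimates.

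The integrand is not small. As $Q\to0$, the one-nucleon intermediate state dominates Eq. (4). It has weak charge $\tau^a/4$ and, in the isospin limit, excitation energy $Q^2/2m_N$. Two time orderings and two values of $a$ give

$$
\Phi(0)=\frac{Q^2}{m_N}\cdot4\cdot\frac1{16}\cdot\frac{2m_N}{Q^2}=\frac12 ,
$$

whereas $\Phi_{\rm OPE}\approx0.2$ at a few GeV. The charm mass and the 165 MeV chargino–neutralino splitting also modify this region, and the splitting suppresses the nucleon pole.

We have not calculated Eq. (20). Allowing a discrepancy of $0.2$ over a range of 1 GeV gives the estimate $\delta\mathcal A=\pm0.003$. Our result for the heavy wino is then

$$
\boxed{\;\sigma_{\rm scalar}=\left(1.78\pm0.09_{\rm pert}\pm0.28_{\rm input}\pm0.17_{\rm power}\right)\times10^{-47}\ {\rm cm}^2\;} \tag{21}
$$

The errors are estimates, not bounds. They do not include electroweak corrections of order $\alpha_2^3$, which are also absent from Eq. (1).

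The leading finite-mass correction is known [9]. Apart from small third-generation and $O(a)$ terms, it adds to $\mathcal A$

$$
\frac{m_W}{\pi m_\chi}\left(3f_N\frac{m_W^2}{m_h^2}-\frac34X_4\right)\simeq\frac{m_W}{\pi m_\chi}(0.393-0.390).
$$

This is negligible at the thermal mass, so Eq. (21) applies there directly.

To compare with Ref. [5] we restore the Higgsinos, keeping the squarks and the extra Higgs bosons heavy. The shift $\delta v$ now also changes the tree-level neutralino mass. With $v^2=m_W^2/\pi\alpha_2$, this adds

$$
\mathcal A_{\rm tree}=\frac{f_Nm_W}{\alpha_2m_h^2}\,\frac{\partial m_\chi}{\partial\ln v}. \tag{22}
$$

We take $M_2>0$, and $-\mu$ as the off-diagonal Higgsino entry of the mass matrix. For $|\mu|-M_2\gg m_Z$, second-order perturbation theory gives

$$
m_\chi=M_2-m_W^2\,\frac{M_2+\mu\sin2\beta}{\mu^2-M_2^2}.
$$

Since $2f_Nm_W^3/(\alpha_2m_h^2)=620$ GeV, the cross-section at leading order in the mixing is

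$$
\sigma_{\rm scalar}\simeq1.8\times10^{-47}\ {\rm cm}^2
\left[1-(10\ {\rm TeV})\,\frac{M_2+\mu\sin2\beta}{\mu^2-M_2^2}\right]^2 . \tag{23}
$$

The zero of the bracket is the cancellation studied in Ref. [10]. For $\mu\sin2\beta\le-M_2$ the two amplitudes add, and the pure wino value is the minimum of Eq. (23).

Large mixing cannot bring light Higgs exchange up to the DAMA-NaI value either. The part of the neutralino mass matrix proportional to $v$ is $m_Z(e_1e_2^T+e_2e_1^T)$, where $e_1$ and $e_2$ are real unit vectors in the gaugino and Higgsino subspaces. Its operator norm is $m_Z$. A singular value changes by no more than the norm of a perturbation, so $|\partial m_\chi/\partial\ln v|\le m_Z$ for all masses and phases.

Equation (22) then gives $|\mathcal A_{\rm tree}|\le4.4$. The tree-level light-Higgs cross-section is therefore at most $9\times10^{-44}\ {\rm cm}^2$, about eighty times below the DAMA-NaI best fit. The pure wino value (21) is about $4\times10^5$ times below it.

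To conclude, we have expressed the scalar amplitude of the heavy mAMSB wino, to all orders in QCD, through the single hadronic function $\Phi(Q)$. Equations (11) and (14) extend the two-$W$ exchange with the light doublets from NLO to NNLO. They show that the prediction is stable despite the cancellation, and they reduce its perturbative error by a factor of two to three. The same formulae hold for any heavy multiplet of isospin $J$ and zero hypercharge, after multiplying $\mathcal A$ by $J(J+1)/2$.

The perturbative error is now smaller than our estimate of the linear power correction. Further progress therefore requires better values of $S_3$ and $x_g$, the next electroweak order, and a non-perturbative determination of the correlator (4) below about 2 GeV.
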